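# A short proof of Simon's absolute continuity criterion for Lévy-driven Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon characterised when an Ornstein–Uhlenbeck process with invertible drift matrix and pure-jump Lévy noise has an absolutely continuous law. We prove his theorem in about a page by applying Mecke's formula twice. The first application shows that the contributions of the jumps span the whole space. The second turns this into absolute continuity. A few more lines treat singular drift matrices and answer two questions of Simon.

## 1. Introduction

Let $A$ be a real $n\times n$ matrix, $B$ a real $n\times d$ matrix, and $Z$ a Lévy process in $\mathbb R^d$ without Gaussian part. Put $L=BZ$. The Lévy measure $\nu$ of $L$ is carried by $\mathcal B=\operatorname{Im}B$. The solution of $dX_t=AX_t\,dt+dL_t$ with $X_0=x\in\mathbb R^n$ is

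$$X_t=e^{tA}x+\int_0^t e^{(t-s)A}\,dL_s .$$

For a subspace $H\subset\mathbb R^n$, let $\langle A,H\rangle=H+AH+\dots+A^{n-1}H$. This is the smallest $A$-invariant subspace containing $H$. Set

$$\mathcal A_t=\big\langle A,\ \operatorname{span}\{\Delta L_s:s\le t\}\big\rangle,\qquad \tau=\inf\{t>0:\mathcal A_t=\mathbb R^n\}.$$

We say that $\nu$ *exhausts* $\mathbb R^n$ with respect to $A$ if some subspace $H\subset\mathcal B$ satisfies

$$\langle A,H\rangle=\mathbb R^n\quad\text{and}\quad \nu(H\setminus H')=\infty\ \text{ for every linear hyperplane } H' \text{ of } H. \tag{E}$$

Simon's definition also requires $\langle A,\mathcal B\rangle=\mathbb R^n$ and $\kappa\le\dim H\le\dim\mathcal B$, where $\kappa=\max_{\lambda\in\mathbb C}\dim_{\mathbb C}\ker(A-\lambda)$ is the cyclic index of $A$. These requirements are automatic. Only $\dim H\ge\kappa$ needs a reason: $A^ih\equiv\lambda^ih$ modulo $\operatorname{Im}(A-\lambda)$, so (E) forces $H$ to span $\mathbb C^n/\operatorname{Im}(A-\lambda)$.

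**Theorem 1** (Simon [12]). *If $A$ is invertible, the following are equivalent:*

1. *the law of $X_1$ is absolutely continuous;*
2. *$\tau=0$ almost surely;*
3. *$\nu$ exhausts $\mathbb R^n$ with respect to $A$.*

### Previous results

The case $n=1$ follows from Nourdin and Simon [9]. Priola and Zabczyk [10] obtained a density when $(A,B)$ is controllable and the Lévy measure of $Z$ is infinite and absolutely continuous near the origin. Kulik [5] obtained one when $A$ is invertible and (E) holds with $H=\mathbb R^n$.

I know of two proofs of the hard implication $3\Rightarrow1$ in general.

* Simon's proof [12] uses three lemmas. The first concerns submersions. The second computes the generic rank of the matrices $[e^{t^i_jA}b_i]$ through zero sets of analytic functions of several variables. The third constructs "generating garlands" of cones of large $\nu$-measure by refining partitions of a sphere. The proof then truncates the cones and conditions on everything except finitely many ordered jump times.
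* Bodnarchuk and Kulik [1, Theorem 3] give a rank condition that yields the implication once the jumps outside the "essential linear support" of $\nu$ are removed. Their deduction is short, but it invokes a Hörmander-type theorem of Kulik for nonlinear equations. That theorem rests on a stochastic calculus of variations built from time-stretching transformations, described in [5, 6].

### What is new

We prove Theorem 1 using only the Lévy–Itô decomposition, Mecke's formula and the inverse function theorem.

The main simplification is that we never construct a good set of jumps. We use instead that **in any family of vectors in $\mathbb R^n$, at most $n$ members lie outside the span of the others**. Mecke's formula turns this into the one-line inequality (4) below, which replaces both the rank lemma and the garland lemma. A second use of the formula replaces the truncation and the conditioning on ordered jump times. No zero–one law, structure theory of $A$, analytic zero set or Malliavin-type calculus is needed.

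Section 4 extends the argument to every matrix $A$ and answers two questions posed in [12, §3.3]. I have not found this extension elsewhere. It is not used in the proof of Theorem 1.

Several ingredients are borrowed. Differentiating in the jump times is the method of [3, 5, 9, 12]. Differentiating at points added to a Poisson process is familiar from the lent particle method [2]. The equality in (4) is the analogue, for linear spans, of Efron's identity for convex hulls [4]; see [7] for general identities of this kind. Step 3, the easy direction, condenses Simon's argument by using the essential linear support of [1].

## 2. Two standard facts

Fix $t>0$. The jumps of $L$ form a Poisson process

$$\eta=\{(s,\Delta L_s):0<s<t,\ \Delta L_s\ne0\}$$

on $J=(0,t)\times(\mathbb R^n\setminus\{0\})$, with $\sigma$-finite intensity $\mu=ds\otimes\nu(dy)$. The contribution of a jump $z=(s,y)$ to $X_t$ is

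$$f(z)=e^{(t-s)A}y .$$

A *configuration* is a set $\chi\subset J$ that has finitely many points in $\{|y|>\varepsilon\}$ for each $\varepsilon>0$. Its points can be enumerated measurably, and linear dependence is expressed by determinants, so all the functions used below are measurable.

**Mecke's formula** [8, Chapter 4]. For $k\ge1$ and every measurable $h\ge0$,

$$\mathbb E\sum_{\substack{z_1,\dots,z_k\in\eta\\ \text{distinct}}} h\big(z_1,\dots,z_k,\ \eta\setminus\{z_1,\dots,z_k\}\big)=\mathbb E\int_{J^k} h(z_1,\dots,z_k,\eta)\,d\mu^{k}. \tag{1}$$

This formula is elementary. If $\mu$ is finite, then $\eta$ consists of a Poisson number of i.i.d. points, and both sides equal

$$e^{-\mu(J)}\sum_{m\ge0}\frac1{m!}\int h\big(z_1,\dots,z_k,\{z_{k+1},\dots,z_{k+m}\}\big)\,d\mu^{k+m}.$$

In general, apply this to the points with $|y|>\varepsilon$, holding the other points fixed, and let $\varepsilon\downarrow0$ by monotone convergence.

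**The Lévy–Itô decomposition** [11, Theorem 19.2]. There are numbers $\varepsilon_j\downarrow0$ and deterministic vectors $c_j$ such that $X_t=\Phi(\eta)$ almost surely, where

$$\Phi(\chi)=\lim_{j\to\infty}\Big(c_j+\sum_{(s,y)\in\chi,\ |y|>\varepsilon_j}f(s,y)\Big). \tag{2}$$

Indeed, $c_j$ collects the initial value, the drift and the compensator. What remains of $X_t$ is the compensated integral of $f$ over $\{|y|\le\varepsilon_j\}$. This tends to $0$ in $L^2$, and almost surely if $\varepsilon_j$ decreases fast enough.

Put $\Phi(\chi)=\infty$ when the limit does not exist in $\mathbb R^n$. Then for every configuration $\chi$ and every $z\in\chi$,

$$\Phi(\chi)=\Phi(\chi\setminus\{z\})+f(z). \tag{3}$$

## 3. Proof of Theorem 1

### Step 1. If $\nu$ exhausts, then almost surely the vectors $f(z)$, $z\in\eta$, span $\mathbb R^n$, and $\tau=0$.

Write $S(\chi)=\operatorname{span}\{f(z):z\in\chi\}$ and $S=S(\eta)$. At most $n$ points of $\eta$ suffice to span $S$, and deleting any other point leaves the span unchanged. So (1) with $k=1$ gives

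$$\mathbb E\,\mu\{z\in J: f(z)\notin S\}=\mathbb E\,\#\big\{z\in\eta: f(z)\notin S(\eta\setminus\{z\})\big\}\le n. \tag{4}$$

Substituting $u=t-s$, we get that almost surely

$$\int_0^t\nu\{y:e^{uA}y\notin S\}\,du<\infty .$$

Fix such an outcome, and take $H$ as in (E). If $e^{uA}H\not\subset S$, then $\{y\in H:e^{uA}y\in S\}$ lies in a hyperplane of $H$, so the integrand is infinite at $u$. Hence $e^{uA}H\subset S$ for almost every $u\in[0,t]$, and by continuity for every $u\in[0,t]$. Differentiating repeatedly at $u=0$ gives $A^iH\subset S$ for all $i\ge0$. Therefore $S=\mathbb R^n$.

The space $\mathcal A_t$ is $A$-invariant and contains the jumps up to time $t$, so it contains $S$. Thus $\tau\le t$ almost surely. Since $t>0$ is arbitrary, $\tau=0$ almost surely.

### Step 2. If $\nu$ exhausts and $A$ is invertible, then $X_t$ is absolutely continuous.

Let $N\subset\mathbb R^n$ be a Borel set of Lebesgue measure zero. Let $h(z_1,\dots,z_n,\chi)$ be the indicator of the two conditions

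$$\det[f(z_1),\dots,f(z_n)]\ne0,\qquad \Phi(\chi)+f(z_1)+\dots+f(z_n)\in N .$$

By Step 1 and (3), almost surely on $\{X_t\in N\}$ the sum in (1), with $k=n$, has at least one term equal to $1$. Therefore

$$\mathbb P(X_t\in N)\le\mathbb E\int_{J^n}h(z_1,\dots,z_n,\eta)\,d\mu^n. \tag{5}$$

Write $z_i=(s_i,y_i)$. By Tonelli's theorem we may fix $\eta$ and $y_1,\dots,y_n$ and integrate first over the times. The smooth map

$$F(s_1,\dots,s_n)=\Phi(\eta)+\sum_{i=1}^n e^{(t-s_i)A}y_i$$

has Jacobian matrix $-A\,[f(z_1),\dots,f(z_n)]$. This matrix is invertible on the open set $U\subset(0,t)^n$ where $\det[f(z_1),\dots,f(z_n)]\neq0$. So $U$ is a countable union of open sets on each of which $F$ is a diffeomorphism onto its image. Hence $U\cap F^{-1}(N)$ has Lebesgue measure zero.

The measure of $U\cap F^{-1}(N)$ is exactly the integral of $h$ over the times. So the right side of (5) vanishes, and $\mathbb P(X_t\in N)=0$.

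### Step 3. If $\nu$ does not exhaust, then $\tau>0$ almost surely and $X_t$ is not absolutely continuous.

Among the subspaces $V\subset\mathcal B$ with $\nu(V^c)<\infty$, which include $\mathcal B$, take one of least dimension. By minimality, $\nu(V\setminus V')=\infty$ for every hyperplane $V'$ of $V$. Since $V$ does not satisfy (E), the invariant subspace $W=\langle A,V\rangle$ is not $\mathbb R^n$. Also $\nu(W^c)<\infty$.

Let $T$ be the time of the first jump of $L$ that lies outside $W$. Then $\mathbb P(T>s)=e^{-s\nu(W^c)}$, so $T>0$ almost surely and $\mathbb P(T>t)>0$. For $s<T$ we have $\mathcal A_s\subset W$, so $\tau\ge T>0$.

On $\{T>t\}$, every $f(z)$ with $z\in\eta$ lies in $W$. Take $\xi\ne0$ orthogonal to $W$. By (2), almost surely on this event $\xi\cdot X_t$ equals the constant $\lim_j\xi\cdot c_j$. So the law of $X_t$ charges an affine hyperplane.

Steps 1–3 with $t=1$ prove Theorem 1. $\qquad\blacksquare$

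## 4. Complement: singular drift matrices

Invertibility of $A$ was used only in Step 2. For general $A$, let $R=\operatorname{Im}A$ and let $\pi$ be the orthogonal projection onto $R^\perp$. Since $\pi e^{uA}=\pi$, we have

$$\pi X_t=\pi x+\pi L_t. \tag{6}$$

So the drift does no smoothing in the directions of $R^\perp$. This turns out to be the only further obstruction.

**Theorem 2.** *Let $A$ be any real $n\times n$ matrix and let $t>0$. Then $X_t$ is absolutely continuous if and only if $\nu$ exhausts $\mathbb R^n$ with respect to $A$ and $\pi L_t$ is absolutely continuous in $R^\perp$. The last condition is void when $A$ is invertible.*

*Proof.* Necessity follows from Step 3 and (6).

For sufficiency, put $k=\dim R$. The case $k=0$ follows from (6) and the case $k=n$ is Step 2, so let $0<k<n$. Let $N\subset\mathbb R^n$ be a Borel null set. Let $D$ be the set of $w\in R^\perp$ for which $N\cap(w+R)$ has positive $k$-dimensional Lebesgue measure. By Fubini's theorem, $D$ is a Borel null subset of $R^\perp$. By (6) and the hypothesis, $\pi X_t\notin D$ almost surely. Replacing $N$ by $N\setminus\pi^{-1}(D)$, we may assume that $N$ meets every translate of $R$ in a $k$-dimensional null set.

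By Step 1, almost surely there are $z_1,\dots,z_k\in\eta$ such that $Af(z_1),\dots,Af(z_k)$ is a basis of $R$. As in (5), Mecke's formula gives

$$\mathbb P(X_t\in N)\le\mathbb E\int_{J^k}\mathbf 1\{Af(z_1),\dots,Af(z_k)\text{ is a basis of }R\}\ \mathbf 1_N\Big(\Phi(\eta)+\sum_{i=1}^kf(z_i)\Big)\,d\mu^k .$$

Fix $\eta$ and $y_1,\dots,y_k$. The map $(s_1,\dots,s_k)\mapsto\Phi(\eta)+\sum_if(s_i,y_i)$ has partial derivatives $-Af(z_i)\in R$. It therefore takes its values in a single translate of $R$. On the open set where the first indicator equals $1$, it is a local diffeomorphism into that translate. So the integral over the times vanishes, as in Step 2. $\qquad\blacksquare$

Both statements below were posed as open questions in [12, §3.3].

**Corollary 3.**

*(a) If $L_t$ is absolutely continuous in $\mathbb R^n$, then so is $X_t$, for every matrix $A$.*

*(b) If $Z$ is a real Lévy process and $Z_1$ is absolutely continuous, then $\big(Z_1,\int_0^1Z_s\,ds\big)$ is absolutely continuous in $\mathbb R^2$.*

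*Proof.* (a) By Step 3 applied to the zero matrix, some $H$ satisfies (E) for that matrix. Since $\langle0,H\rangle=H$, we have $H=\mathbb R^n$, so $H$ satisfies (E) for every $A$. Also $\pi L_t$ is absolutely continuous. Apply Theorem 2.

(b) If $Z$ has a Gaussian part, the pair has an independent nondegenerate Gaussian summand, and we are done. Otherwise the Lévy measure of $Z$ is infinite, because $Z_1$ has no atom. Take

$$A=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad B=e_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad x=0 .$$

Then $X_1=\big(Z_1,\int_0^1Z_s\,ds\big)$, the line $H=\mathbb Re_1$ satisfies (E), $R^\perp=\mathbb Re_1$, and $\pi L_1=Z_1e_1$. Apply Theorem 2. $\qquad\blacksquare$
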